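\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\Dl}{\mathcal D_{\rm loc}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\HH}{\mathrm H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Image}{\operatorname{Image}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{An $L^2$ Hodge theorem for infinite dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hodge's theorem is proved for every separable Riemannian Hilbert manifold which has the homotopy type of a CW complex with finite skeleta. The metric is arbitrary and is left unchanged. In place of the missing Riemannian volume we construct a smooth probability measure for which, in every degree, the Hodge--Kodaira Laplacian has discrete spectrum and its kernel is the real cohomology. Examples include loop spaces, manifolds of maps with source of any dimension, and gauge orbit spaces. For $H$-forms on open subsets of Wiener space the same holds, with a spectral gap in place of discreteness, once Wiener measure has been altered on a set of arbitrarily small measure.
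\end{abstract}

\section{Introduction}

{\bf Background.} On a compact Riemannian manifold the Laplacian on $q$-forms has discrete spectrum, and its kernel is the $q$th real cohomology group. Our subject is the extension of this theorem to infinite dimensional manifolds, such as the manifolds of maps of Eells \cite{Eells} and Eliasson \cite{Eliasson}. These have no Riemannian volume. A measure has to be supplied, and the problem is to find one for which the theorem is true. The programme goes back at least to Piech \cite{Piech}.

Most of what is known concerns contractible spaces. Shigekawa proved that there are no harmonic forms of positive degree on Wiener space \cite{Sh1}, or on convex domains in it \cite{Sh2}; see also Arai--Mitoma \cite{AM}. Fang--Franchi \cite{FF} transferred the result to path groups. On the path space of a curved manifold Elworthy--Li \cite{EL} found spaces of forms suited to exterior differentiation, and a Hodge decomposition in degree one. Elworthy--Yang \cite{EY} showed that the harmonic one-forms of that theory vanish. Harmonic forms of higher degree have been computed where a product structure is available, as for Poisson measures on configuration spaces \cite{ADL}.

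For loop spaces there are de Rham theorems, by L\'eandre \cite{Leandre}, but much less is known about the $L^2$ theory. Kusuoka \cite{K1,K2} worked on submanifolds of Wiener space which model loop spaces. He announced that harmonic forms map onto the cohomology in all degrees, and injectively in degrees $0$ and $1$; see the account in \cite[\S2]{Aida}. Aida \cite{Aida} proved the vanishing of harmonic one-forms on the loops of a simply connected compact group. On the negative side, Eberle \cite{Eberle} found simply connected compact manifolds whose Brownian bridge measure has no spectral gap, even on functions. So some freedom in the choice of the measure at infinity has to be allowed.

Such freedom is familiar on non-compact manifolds of finite dimension. Ahmed--Stroock \cite{AS}, Bueler--Prokhorenkov \cite{BP} and Gong--Wang \cite{GW} obtained Hodge theorems for suitable weights, under hypotheses which confine the topology to a compact set. They rely on local compactness. In our situation there is none, and the cohomology is typically non-zero in infinitely many degrees.

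\para{Main Results.} A space is of {\it finite type} if it is homotopy equivalent to a CW complex with finitely many cells in each dimension. Hilbert manifolds will be smooth, separable, metrisable and infinite dimensional, and Riemannian metrics on them smooth and strong. By Eells--Elworthy \cite{EE} such a manifold has global charts. Call a measure {\it smooth} if in some global chart it is a positive $C^\infty$ multiple of a non-degenerate Gaussian measure. Below, $d$ is the $L^2$ closure of the ordinary exterior derivative, see \S2B--C, and $\triangle^q=dd^*+d^*d$ on $q$-forms.

\begin{theorem}\label{A}
Let $(\M,g)$ be any Riemannian Hilbert manifold of finite type. There is a smooth probability measure $\mu$ on $\M$ such that, for every $q\ge0$, the Laplacian $\triangle^q$ of $(g,\mu)$ has compact resolvent and
\begin{equation}\label{hodge}
L^2\Gamma\wedge^qT^*\M=\Image d\oplus\Image d^*\oplus\ker\triangle^q,\qquad
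\ker\triangle^q\cong \HH^q(\M;\R).
\end{equation}
\end{theorem}

Neither completeness nor any bound on the curvature is assumed, and one measure serves for all degrees. The theorem applies to each component of the manifold of Sobolev maps from a compact manifold, of any dimension, to a compact simply connected one. It also applies to spaces of connections modulo based gauge transformations.

The second result is for $H$-forms, where differentiation is in Cameron--Martin directions. It extends Shigekawa's theorems to domains with topology.

\begin{theorem}\label{B}
Let $U$ be an open subset of finite type of classical Wiener space $(C_0\R^m,\mathbf P)$, and let $\epsilon>0$. There is a function $V\ge0$ on $U$, with $\mathbf P\{V\ne0\}<\epsilon$, such that the Laplacian on $H$-$q$-forms for the measure $e^{-V}\mathbf P$ has a spectral gap and kernel $\HH^q(U;\R)$, for every $q\ge0$. The function $V$ is $C^\infty$ on the intersection of $U$ with a Banach subspace of full measure.
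\end{theorem}

Both follow from Theorem \ref{main}. The density is constructed, and is not canonical. In general it cannot be omitted, see \S8D, and we make no assertion about the unweighted Brownian bridge measure of a curved manifold.

\para{Organisation.} The sections are:

\smallskip
\begin{tabular}{ll}
\S2. & Forms on Gaussian spaces; notation.\\
\S3. & A Morse function with indices tending to infinity.\\
\S4. & An admissible gradient-like vector field.\\
\S5. & Construction of the measure.\\
\S6. & Identification of the $L^2$ cohomology.\\
\S7. & The spectrum and the Hodge decomposition.\\
\S8. & Examples.\\
Appendix. & Extension of germs of diffeomorphisms.
\end{tabular}
\smallskip

The density will be $e^{-Wf}$, up to a bounded factor. Here $f$ is a Morse function with finitely many critical points of each index, obtained in \S3 from the classification of Hilbert manifolds. Thus we use Witten's deformation \cite{Witten}, but with the large parameter replaced by a function $W$ which is monotone along a flow and constant near each critical point.

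Gradient flows in infinite dimensions need not preserve the null sets of a Gaussian measure. In \S4 we replace the gradient by a vector field which is locally finite dimensional. Near a critical point its divergence is unbounded, and the main point is to arrange that it is unbounded with the favourable sign. In \S5 we choose $W$ so that pulling back by the flow shrinks forms which live far out and away from the critical points. Near a critical point of large index a harmonic oscillator does the same job. These two estimates give the cohomology in \S6 and the spectrum in \S7.

\medskip\noindent{\it List of symbols.}
\begin{itemize}\itemsep=-1mm
\item[] $E$, $E_0$, $\gamma$, $H$, $G$ --- model space, finite sequences, Gaussian measure, Cameron--Martin space, space of tangent vectors, \S2A.
\item[] $\Dl^q$, $\D^q$ --- local and global domains of $d$, \S2B.
\item[] $\Phi_t$, $K_t$, $\beta_q(X)$ --- flow of $X$, its chain homotopy, its rate of distortion, \S2E.
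\item[] $f$, $o_k$, $i_k$ --- Morse function, critical points, indices, \S3.
\item[] $Y$, $\Psi_t$, $B_k$ --- gradient-like field, its flow, balls about the $o_k$, \S4B.
\end{itemize}

\section{Forms on Gaussian spaces; notation}

\para{A.} Let $p$ be twice an odd positive integer; only $p=2$ and $p=6$ will be needed. Let $E=\ell^p$, with norm $\|\cdot\|$, open balls $B(x,r)$ and basis $e_n$. Identify $\R^n$ with the span of $e_1,\dots,e_n$ and put $E_0=\bigcup\R^n$. Let $\gamma$ be the measure on $E$ under which the coordinates $x_n$ are independent centred Gaussians with variances $\lambda_n>0$. We assume
\begin{equation}\label{sum}
\textstyle\sum_n\lambda_n^\alpha<\infty\quad\hbox{for some }0<\alpha<p/2 .
\end{equation}
The Cameron--Martin space $H$ has norm $|h|_H^2=\sum h_n^2/\lambda_n$, and $H\subset\ell^2\subset E$. Since $\|x\|^p$ is a polynomial, open subsets of $E$ have locally finite partitions of unity by smooth Lipschitz functions with arbitrarily small supports.

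Throughout, $G$ is either $H$ or $\ell^2$. A {\it $G$-metric} on an open set $U\subset E$ is a family $g_x(v,w)=\langle A(x)v,w\rangle_G$, where $A$ is a smooth map of $U$ into the positive invertible operators on $G$. A $q$-form is a measurable map into the Hilbert exterior power $\wedge^qG^*$, up to $\gamma$-null sets. Its pointwise norm $|\phi|_g$ is normalised so that wedge products of orthonormal covectors have norm one. Then $|\eta\wedge\phi|_g\le|\eta|_g|\phi|_g$ for a covector $\eta$, and $|\iota_v\phi|_g\le|v|_g|\phi|_g$.

\para{B.} An {\it $n$-slice} is a translate of $\R^n$; ``almost every $n$-slice'' refers to the law of $(x_j)_{j>n}$. Say $\phi\in\Dl^q(U)$, with $d\phi=\eta$, if
\begin{itemize}\itemsep=-1mm
\item[(i)] $\phi$ and $\eta$ are in $L^2(\gamma)$ near each point of $U$;
\item[(ii)] for each $n$, on almost every $n$-slice the restriction of $\eta$ is the distributional exterior derivative of the restriction of $\phi$.
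\end{itemize}
By separability and Fubini's theorem it is enough to check (ii) locally and for large $n$. Arguing on slices we have $d^2=0$, and $d(\chi\phi)=d\chi\wedge\phi+\chi\,d\phi$ for locally Lipschitz $\chi$.

Let $\mu=e^{-V}\gamma$ on $U$, with $V\ge0$ continuous, and write $\|\phi\|_\mu^2=\int_U|\phi|_g^2\,d\mu$. Set
$$\D^q=\{\phi\in\Dl^q(U):\ \|\phi\|_\mu+\|d\phi\|_\mu<\infty\}.$$
On this domain $d$ is densely defined. It is closed, because a sequence converging in $L^2(\mu)$ has a subsequence converging locally in $L^2$ on almost every slice. Hence $\triangle^q=dd^*+d^*d$ is self-adjoint.

\para{C.} The first lemma is due to Shigekawa \cite{Sh1} and Arai--Mitoma \cite{AM}. We recall the proof.

\begin{lemma}\label{gauss}
Take $U=E$, $V=0$ and $A=I$. Polynomial cylindrical forms are dense in $\D^q$ for the graph norm. There is a bounded operator $S$ of degree $-1$ with
$$\omega=dS\omega+Sd\omega+\Pi\omega,\qquad\omega\in\D^q,$$
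where $\Pi$ is the projection onto the constant functions. If $G=\ell^2$ then $S$ is compact.
\end{lemma}

\begin{proof}
For a finitely supported multi-index $\nu$, let $F_\nu$ be spanned by the forms $h_\tau\,dx_I$ with $\tau+1_I=\nu$, where the $h_\tau$ are the Hermite polynomials of $\gamma$. The $F_\nu$ are finite dimensional and give an orthogonal decomposition of $L^2$. They are preserved by $d$ and its formal adjoint. Integration by parts on slices shows that the projections onto them commute with $d$ on $\D^q$. This gives the density. On $F_\nu$ the Laplacian is the scalar $\sum\nu_n$ if $G=H$, and $\sum\nu_n/\lambda_n$ if $G=\ell^2$. Put $S=d^*\triangle^{-1}$ on $F_\nu$ for $\nu\ne0$, and $S=0$ on $F_0$. Its norm on $F_\nu$ is at most the inverse square root of that scalar. Compactness follows since $\lambda_n\to0$.
\end{proof}

It follows that, for any $U,g,V$, the operator $d$ is the closure of the classical one. Call a form {\it smooth} if it is locally a finite sum of terms $u_0\,du_1\wedge\dots\wedge du_q$ with the $u_j$ Fr\'echet smooth. Given $\phi\in\D^q$, take a partition of unity $\rho_j$, and bump functions $\chi_j$ equal to $1$ on the support of $\rho_j$, with $V,A,A^{-1}$ bounded on each support. Approximate each $\chi_j\phi$ closely enough by a polynomial form $\omega_j$. Then the smooth form $\sum\rho_j\omega_j$ is as close as we wish to $\phi$ in the graph norm.

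\para{D.} Next comes a local de Rham theorem, of the kind considered in \cite{Piech,K2}.

\begin{lemma}\label{derham}
The cohomology of $\Dl^\bullet(U)$ is $\HH^\bullet(U;\R)$, naturally for restriction to open subsets.
\end{lemma}

\begin{proof}
The sheaves $\Dl^q$ are fine, and $U$ is paracompact and locally contractible. So it suffices to show that they resolve the constant sheaf.

Translation by an element of $E_0$ changes $\gamma$ by a density which is bounded above and below on bounded sets. As $E_0$ is dense, it is enough to take $\omega$ in the domain of Lemma \ref{gauss}, closed on $B(0,2r)$, and to show that it is exact on $B=B(0,r)$, or constant there if $q=0$. We use Mehler's rotation $x_\theta=x\cos\theta+w\sin\theta$, $x'_\theta=\partial_\theta x_\theta$. On $q$-forms, $q\ge1$, set
$$J\omega(x)=\frac1{\gamma(B)}\int_B\int_0^{\pi/2}\cos^{q-1}\theta\ \iota_{x'_\theta}\omega(x_\theta)\,d\theta\,d\gamma(w).$$
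Under $\gamma\otimes\gamma$ the pair $(x_\theta,x_\theta')$ has law $\gamma\otimes\gamma$. Also $\int|\iota_w\eta|^2d\gamma(w)=\sum\lambda_n|\iota_{e_n}\eta|^2\le Cq|\eta|^2$. Thus $J$ extends from polynomial forms to a bounded operator on $L^2(\gamma)$. The classical homotopy formula gives $-\omega=dJ\omega+Jd\omega$ for polynomial forms of degree $q\geq 1$, and $\omega+Jd\omega={\rm const.}$ for $q=0$. These identities extend by Lemma \ref{gauss}. For our $\omega$ we have $Jd\omega=0$ on $B$.
\end{proof}

The inclusion $\D^\bullet\subset\Dl^\bullet$ therefore gives each closed $L^2$ form a class in $\HH^q(U;\R)$. This is the {\it de Rham map}. We can now state the general result.

\begin{theorem}\label{main}
Let $U\subset E$ be open and of finite type, $g$ a $G$-metric on $U$, and $\epsilon>0$. There is a smooth $V:U\to[0,\infty)$, with $\gamma\{V\ne0\}<\epsilon$, such that for $\mu=e^{-V}\gamma$ and every $q\ge0$:
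\begin{itemize}\itemsep=-1mm
\item[(a)] the de Rham map $\ker\triangle^q\to\HH^q(U;\R)$ is an isomorphism;
\item[(b)] $d$ and $d^*$ have closed ranges, the decomposition in (\ref{hodge}) holds, and $\triangle^q$ has a positive lower bound on the orthogonal complement of its kernel;
\item[(c)] if $G=\ell^2$ then $\triangle^q$ has compact resolvent.
\end{itemize}
\end{theorem}

\para{E.} Call a smooth vector field $X$ {\it admissible} if near each point it takes its values in some $\R^n$. Its divergence $\dv X=\sum_n(\partial_nX_n-x_nX_n/\lambda_n)$ is then a locally finite sum. Write $\|L_Xg\|$ for the operator norm, relative to $g$, of the Lie derivative of $g$, and put
$$\beta_q(X)=q\|L_Xg\|+|X|_g^2-\dv X .$$

\begin{lemma}\label{flow}
Let $X$ be admissible and forward complete on $U$, with flow $\Phi_t$. Put $K_t=\int_0^t\iota_X\Phi_s^*\,ds$.
\begin{itemize}
\item[(i)] $\Phi_t^*$ and $K_t$ preserve $\Dl^\bullet(U)$, and $\Phi_t^*-I=dK_t+K_td$ there.
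\item[(ii)] Suppose $\sigma$ is continuous, $\sigma\ge-C$ with $C\ge0$, and for all $x\in U$, $t\ge0$,
\begin{equation}\label{lyap}
V(\Phi_tx)-V(x)\le-\int_0^t\big(\sigma+\beta_q(X)\big)(\Phi_sx)\,ds .
\end{equation}
Then for $q$-forms $\phi$ we have $\|K_t\phi\|_\mu^2\le te^{Ct}\|\phi\|_\mu^2$ and
$$\|\Phi_t^*\phi\|^2_\mu\le\int_{\Phi_t(U)}\exp\Big(-\int_0^t\sigma(\Phi_{-s}x)\,ds\Big)|\phi|_g^2(x)\,d\mu(x).$$
\end{itemize}
\end{lemma}

\begin{proof}
A compact piece of trajectory has a neighbourhood on which $X$ takes values in one $\R^n$. There the flow is an ordinary smooth flow on each slice of dimension at least $n$. By the theorems of Liouville and Fubini, the injective map $\Phi_t$ has Jacobian $j_t=\exp\int_0^t\dv X\circ\Phi_s\,ds$ with respect to $\gamma$. Since $\frac d{dt}|T\Phi_tv|_g^2=L_Xg(T\Phi_tv,T\Phi_tv)$, we also have
$$|\Phi_t^*\phi|_g^2\le\exp\Big(q\int_0^t\|L_Xg\|\circ\Phi_s\,ds\Big)\,|\phi|_g^2\circ\Phi_t .$$
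So $\Phi_t^*$ and $K_t$ preserve local square integrability. The identity in (i) is Cartan's formula on slices.

Under (\ref{lyap}) the last inequality gives
$$|\Phi_t^*\phi|_g^2\,e^{-V}\le\exp\Big(-\int_0^t(\sigma+|X|_g^2)\circ\Phi_s\,ds\Big)\,j_t\,\big(|\phi|_g^2e^{-V}\big)\circ\Phi_t .$$
A change of variables proves the estimate for $\Phi_t^*$. With $b_s(x)=|X|_g^2(\Phi_{-s}x)$ it also proves
$$\|\iota_X\Phi_s^*\phi\|_\mu^2\le e^{Cs}\int_{\Phi_s(U)}b_s\exp\Big(-\int_0^sb_r\,dr\Big)|\phi|_g^2\,d\mu .$$
For each $x$ the integral in $s$ of $b_s\exp(-\int_0^sb_r\,dr)$ is at most $1$. Now use $\|K_t\phi\|_\mu^2\le t\int_0^t\|\iota_X\Phi_s^*\phi\|_\mu^2\,ds$.
\end{proof}

\section{A Morse function with indices tending to infinity}

From now on $U$ and $g$ are as in Theorem \ref{main}, with $U$ non-empty. We use the classification theorem of Burghelea--Kuiper, Moulis and Eells--Elworthy \cite{BK,Moulis,EE}: {\it every Hilbert manifold is diffeomorphic to an open subset of $\ell^2$, and homotopy equivalent Hilbert manifolds are diffeomorphic.} The construction in part A below is a version of the handle decompositions of \cite{BK}.

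\begin{proposition}\label{morse}
There are a smooth $f:U\to[1,\infty)$, points $o_k\in U\cap E_0$ and integers $i_1\le i_2\le\dots\to\infty$ with the following properties.
\begin{itemize}
\item[(i)] Write points near $o_k$ as $o_k+x$, where $x=y+z$, $y\in\R^{i_k}$ and $z=(x_n)_{n>i_k}$. For small $x$,
\begin{equation}\label{normal}
f(o_k+x)=k-|y|^2+\sum_{n>i_k}F_{k,n}(x_n).
\end{equation}
Here $|y|$ is the Euclidean norm, $F_{k,n}(0)=0$, and $sF_{k,n}'(s)\ge c_ks^p$ for $|s|\le1$, with $c_k>0$.
\item[(ii)] There is a continuous family of norms $\|\cdot\|_x$ on $E$, locally bounded by multiples of $\|\cdot\|$, such that for each $a$ every curve $[0,T)\to\{f\le a\}$ of finite length converges in $U$. The function
$$|df|_x=\sup\{df_x(v):v\in E_0,\ \|v\|_x\le1\}$$
is continuous. It has a positive lower bound on $\{f\le a\}\setminus O$ whenever $O$ is an open set containing the $o_k$ with $k\le a$.
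\item[(iii)] For each $q$, restriction $\HH^q(U;\R)\to\HH^q(\{f<k+\frac12\};\R)$ is injective for large $k$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf A. A model.} Let $P\simeq U$ be a CW complex with finite skeleta. Wedging with the contractible complex $S^\infty$, we may assume it has infinitely many cells. List them in order of their dimensions $i_1\le i_2\le\cdots$, and let $P_k$ be the union of the first $k$.

We construct compact parallelisable manifolds $M_k\simeq P_k$, of increasing dimensions $n_k$, with Morse functions $f_k:M_k\to[1,k+\frac12]$. The boundary is to be the regular level $k+\frac12$. For each $j\le k$ there is to be one critical point, of index $i_j$ and value $j$, and there are to be no others. Begin with a disc. Given $M_k$, write $i=i_{k+1}$, choose $n=n_{k+1}>\max(n_k,2i+2)$, and put
$$M_k'=\{(u,w)\in M_k\times\R^{n-n_k}:\ f_k(u)+|w|^2\le k+\tfrac12\}.$$
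This deformation retracts onto $M_k$. Sliding along a coordinate axis in $w$ moves the attaching map of the next cell into $\partial M_k'$, and by general position we may take it to be an embedding of $S^{i-1}$. Its normal bundle is stably trivial, of rank $n-i>i$, hence trivial. Since $\pi_{i-1}O(n-i)\to\pi_{i-1}O(n)$ is onto, it can be framed so that the parallelisation extends over the corresponding $i$-handle; cf.\ \cite[\S6]{KM}. Attach the elementary cobordism with this handle to get $M_{k+1}$. (If $i=0$, add a collar and a disjoint disc.) By \cite[\S3]{Milnor}, $f_k+|w|^2$ extends to a function $f_{k+1}$ of the required kind.

Let $L_k\subset\ell^2$ be the closed span of the $e_n$ with $n>n_k$, and set
$$\N_k=\{(u,z)\in M_k\times L_k:\ f_k(u)+|z|^2<k+\tfrac12\},\qquad\tilde f=f_k(u)+|z|^2 .$$
Splitting $L_k=\R^{n_{k+1}-n_k}\times L_{k+1}$ identifies $\N_k$ with the open subset $\{\tilde f<k+\frac12\}$ of $\N_{k+1}$. So $\N=\bigcup\N_k$ is a Hilbert manifold with a Morse function $\tilde f$. The equivalences $P_k\to\N_k$ can be chosen to extend one another. They give a weak equivalence $P\to\N$, which is a homotopy equivalence by \cite{Palais}. Property (iii) holds for $\tilde f$ once $P_k$ contains the $q$-skeleton.

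Give $\N_k$ the product of a Riemannian metric on $M_k$ with the metric of $L_k$. By compactness of the $M_k'$, any two of these metrics are uniformly equivalent where both are defined. Patch them by a locally finite partition of unity in the variable $\tilde f$, to get $g_0$. Each $\{\tilde f\le a\}$ is closed in some $M_k\times L_k$, and so is complete. On it $|d\tilde f|^2_{g_0}$ is comparable to $|df_k|^2+|z|^2$, which is bounded below outside any neighbourhood of the critical points.

\para{B. Transfer to $U$.} We use a variant of the Mazur map. Define $\pi:E\to\ell^2$ by
$$\pi(x)_n=\pi_n(x_n),\qquad \pi_n(s)=s^{p/2}+2^{-n}s .$$
This is a polynomial map. Since $p/2$ is odd, each $\pi_n$ is a diffeomorphism of $\R$, with $|\pi_n(s)-\pi_n(t)|\ge2^{1-p/2}|s-t|^{p/2}$. Hence $\pi$ is a homeomorphism. Its derivative at any point is injective and maps $E_0$ onto $E_0$.

The open set $\pi(U)$ is homotopy equivalent to $\N$, so it is diffeomorphic to $\N$. Carry $\tilde f$ and $g_0$ over to it. Choose $o_k\in E_0$ with $\pi(o_k)$ very near the $k$th critical point. There is a smooth chart of $\ell^2$ at $\pi(o_k)$ in which $\pi(o_k+x)$ has coordinates
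$$x_n\quad(n\le i_k),\qquad \pi_n(o_{k,n}+x_n)-\pi_n(o_{k,n})\quad(n>i_k).$$
By the Morse lemma and Lemma \ref{germ}, after moving $\tilde f$ and $g_0$ by a diffeomorphism supported in a small ball, this is a Morse chart for $\tilde f$ with the negative directions first. Taking the $k$th ball inside $\{|\tilde f-k|<\frac14\}$, we can do this for all $k$ at once.

Put $f=\tilde f\circ\pi$ and $\|v\|_x=|D\pi_x(v)|_{g_0}$. Then $|df|_x=|d\tilde f|_{g_0}(\pi x)$, and (ii) and (iii) follow from A. Formula (\ref{normal}) holds with $F_{k,n}(s)=(\pi_n(o_{k,n}+s)-\pi_n(o_{k,n}))^2$. If $o_{k,n}=0$ then $sF_{k,n}'(s)\ge s^p$. For the finitely many other $n$ use $sF'_{k,n}(s)\ge4^{-n}s^2$.
\end{proof}

\section{An admissible gradient-like vector field}

\para{A.} Near a critical point we would like to use the field $y-z$, but this has no divergence with respect to $\gamma$. Instead we contract only those coordinates which are much larger than their standard deviations.

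\begin{lemma}\label{local}
Fix $o\in E_0$ and $i\ge0$, and write points as $o+x$ with $x=y+z$, $y\in\R^i$, as before. There is a Lipschitz vector field on $E$, admissible where $x\ne0$, of the form
$$Z=y-\sum_{n>i}a_n(x)x_ne_n,\qquad0\le a_n\le1,\qquad\sum_{n>i}(1-a_n)x_n^p\le\tfrac12\|x\|^p ,$$
with the following property. Put $\En=\sum_{n>i}a_nx_n^2/\lambda_n$. For each $\delta>0$ there is $C$ such that on $\delta\le\|x\|\le1$
\begin{equation}\label{Zest}
|Z|_H^2\le C+\En,\qquad\|DZ\|_{\mathcal L(G;G)}\le C(1+\sqrt\En),\qquad\dv Z\ge\tfrac12\En-C .
\end{equation}
\end{lemma}

\begin{proof}
Let $b_n$ be a constant multiple of $\lambda_n^{\alpha/p}$, with $\|b\|=\frac14$. Choose an integer $\kappa\ge2$ with $(\kappa-1)(1-2\alpha/p)\ge\alpha$. By (\ref{sum}),
\begin{equation}\label{bsum}
\textstyle\sum_n(\lambda_n/b_n^2)^{\kappa-1}<\infty .
\end{equation}
Take a smooth $\theta:\R\to[0,1]$ which is $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. With $Q_nx=\sum_{j\ge n}x_je_j$ set
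$$\theta_n(x)=\theta\Big(\frac{x_n}{b_n\|x\|}\Big)\,\theta\Big(\frac{8\|Q_nx\|}{\|x\|}\Big),\qquad a_n=\theta_n^\kappa ,$$
and let $Z=0$ at $x=0$. Near any $x\ne0$ the second factor vanishes for all large $n$, so $Z$ is admissible there. If $a_n<1$ then $|x_n|<2b_n\|x\|$ or $\|Q_nx\|<\|x\|/4$. Therefore $\sum(1-a_n)x_n^p\le(2^{-p}+4^{-p})\|x\|^p\le\frac12\|x\|^p$.

Where the derivative of the first factor is non-zero we have $|x_n|\le2b_n\|x\|$. Differentiating, we find that for $n>i$
\begin{equation}\label{DZ}
|dZ_n(v)|\le C_0\,\theta_n^{\kappa-1}\Big(|v_n|+|x_n|\frac{\|v\|}{\|x\|}\Big),
\end{equation}
with $C_0$ independent of $n$ and $x$. So $DZ$ is uniformly bounded on $E$, and $Z$ is Lipschitz. Since $\theta_n^{2\kappa-2}\le a_n$ and $H\subset G\subset E$, (\ref{DZ}) also gives the second estimate in (\ref{Zest}). The first holds because $a_n^2\le a_n$.

Put $s_n^2=x_n^2/\lambda_n$. By (\ref{DZ}), $|\partial_nZ_n|\le2C_0\theta_n^{\kappa-1}$. Considering separately the cases $\theta_n\ge4C_0/s_n^2$ and $\theta_n<4C_0/s_n^2$, we get
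$$|\partial_nZ_n|\le\tfrac12a_ns_n^2+C_1s_n^{-2(\kappa-1)}1_{\{\theta_n\ne0\}} .$$
If $\theta_n\ne0$ and $\|x\|\ge\delta$ then $s_n^2\ge\delta^2b_n^2/\lambda_n$. So $\sum_{n>i}|\partial_nZ_n|\le\frac12\En+C$, by (\ref{bsum}). The rest of $\dv Z$ is $i-\sum(o_n+x_n)Z_n/\lambda_n$. This differs from $\En$ by finitely many bounded terms, since $o\in E_0$.
\end{proof}

\para{B.} Choose $0<r_k\le\frac12$ so small that $B(o_k,2r_k)\subset U$ and on this ball: (\ref{normal}) holds; $|f-k|<\frac14$; $A$, $A^{-1}$ and $DA$ are bounded; and $\|\cdot\|_x\le{\rm const.}\|\cdot\|$. Put $B_k=B(o_k,r_k)$.

By a {\it cut-off} we mean a smooth $\xi:U\to[0,1]$ which vanishes near each $o_k$, equals $1$ outside $\bigcup B_k$, and has bounded derivative on each $B_k$.

\begin{proposition}\label{field}
There is a locally Lipschitz, forward complete vector field $Y$ on $U$, admissible away from the $o_k$, such that:
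\begin{itemize}
\item[(i)] $Yf\le0$, and $-Yf$ has a positive lower bound on each of the sets $\{f\le a\}\setminus O$ of Proposition \ref{morse}(ii);
\item[(ii)] in $B_k$ we have $\|Y(o_k+x)\|\le\|x\|$, and $\|z\|$ does not increase along trajectories;
\item[(iii)] for any cut-off $\xi$ the field $X=\xi^4Y$ is admissible and forward complete, and on $B_k$
\begin{equation}\label{cut}
-Xf\ge c\,\xi^4,\qquad\beta_q(X)\le C\xi^2,
\end{equation}
where $c=c(k,\xi)>0$ and $C=C(k,\xi,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $x$ other than the $o_k$ choose $v\in E_0$ with $\|v\|_x<1$ and $df_x(v)<-\frac12|df|_x$. These inequalities persist near $x$. A partition of unity gives an admissible field $Y'$ on $U\setminus\{o_k\}$ which satisfies them everywhere.

Let $Z_k$ be the field of Lemma \ref{local} for $(o_k,i_k)$. On $B(o_k,2r_k)$,
$$-Z_kf\ge2|y|^2+c_k\textstyle\sum_{n>i_k}a_nx_n^p\ge\frac12\min(2,c_k)\|x\|^p .$$
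Choose $0<\epsilon_k\le1$ with $8\epsilon_k|v|_g^2\le|v|_H^2$ on $B_k$. Using a bump function in each $B(o_k,2r_k)$, form a convex combination $Y$ which is $\epsilon_kZ_k$ on $B_k$, and is $Y'$ outside these larger balls. Then (i) and (ii) hold. Also $\|Y\|_x$ is bounded on each $\{f\le a\}$, so $Y$ is forward complete by Proposition \ref{morse}(ii). The same is true of $X$, whose trajectories follow those of $Y$ more slowly.

The support of $\xi$ meets $B_k$ in a set where $\|x\|\ge\delta>0$. This gives the first inequality in (\ref{cut}). On that set (\ref{Zest}) shows
$$q\|L_Yg\|+2|Y|_g^2-\dv Y\le C(1+\sqrt\En)+\tfrac14\epsilon_k\En-\tfrac12\epsilon_k\En\le C' .$$
Now $\dv X=\xi^4\dv Y+4\xi^3d\xi(Y)$, with $d\xi(Y)$ bounded, while
$$q\|L_Xg\|\le q\xi^4\|L_Yg\|+8q\xi^3|d\xi|_g|Y|_g\le\xi^4\big(q\|L_Yg\|+|Y|_g^2\big)+16q^2\xi^2|d\xi|_g^2 .$$
As $|X|_g^2\le\xi^4|Y|_g^2$, the second inequality follows.
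\end{proof}

We write $\Psi_t$ for the flow of $Y$. For $0<\eta<r_k/2$ define the slab
$$T_k(\eta)=\{o_k+y+z:\ \|y\|<r_k/2,\ \|z\|<\eta\}\subset B_k .$$
Its {\it core} is the compact disc $\{\|y\|\le r_k/2,\ z=0\}$. By (ii), a trajectory can leave the slab only through the face $\|y\|=r_k/2$.

\section{Construction of the measure}

\para{A.} Our data are only locally bounded, so we first measure their size. Set
$$u=f+\|A\|+\|A^{-1}\|+\|DY\|_{\mathcal L(E;E)}
+1_{U\setminus\bigcup B_k}\Big(\|L_Yg\|+|Y|_g^2+|\dv Y|+\frac1{|Yf|}\Big),$$
with $DY$ read as $0$ at the $o_k$. This function is locally bounded on $U$. Let $\varrho(x)$ be the supremum of those $r\le1$ for which $B(x,r)\subset U$ and $u\le1/r$ on $B(x,r)$. Then $\varrho$ is positive and $1$-Lipschitz. Put
$$\Theta=1/\varrho\ \ge u,\qquad\Theta^*(x)=\sup_{t\ge0}\Theta(\Psi_tx).$$

\begin{lemma}\label{locb}
$\Theta^*$ is locally bounded.
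\end{lemma}

\begin{proof}
Suppose inductively that $\Theta^*$ is bounded on an open set $O$ containing $o_1,\dots,o_{k-1}$. If $f(x)<k$, the trajectory of $x$ enters $O$, by Proposition \ref{field}(i). By continuity of the flow on compact time intervals, $\Theta^*$ is bounded near $x$.

The boundary of the core of $T_k(\eta)$ is a compact subset of $\{f<k\}$. So for small $\eta$ the function $\Theta^*$ is bounded on the face $\|y\|=r_k/2$, and $\Theta$ is bounded on the slab. Thus $\Theta^*$ is bounded on the slab, which is a neighbourhood of $o_k$. This completes the induction, and the first paragraph now applies to every $x$.
\end{proof}

Fix $0<\delta_k\le r_k/4$ such that $\Theta^*$ is bounded on $B(o_k,4\delta_k)$. Fix smooth Lipschitz functions $0\le\chi_k\le1$, supported in $B(o_k,4\delta_k)$ and equal to $1$ on $B(o_k,3\delta_k)$. Fix also a cut-off $\xi$ equal to $1$ outside $\bigcup B(o_k,\delta_k)$. Unless we say otherwise, $\Phi_t$ and $K_t$ refer to $X=\xi^4Y$. Put $\B=\bigcup B(o_k,3\delta_k)$.

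\para{B.} A critical point carries no cohomology in degrees below its index. The next lemma makes this quantitative.

\begin{lemma}\label{osc}
For $\Lambda>0$ there is an operator $S_{k,\Lambda}$ of degree $-1$ on the forms of degree less than $i_k$ over $B(o_k,4\delta_k)$, whose norm in $L^2(e^{-\Lambda f}\gamma)$ is at most $C_k\Lambda^{-1/2}$, with $C_k$ independent of $\Lambda$. If $\omega\in\Dl^q$ is supported in this ball, $\omega$ and $d\omega$ are in $L^2(\gamma)$, and $q+1<i_k$, then on the ball
$$\omega=dS_{k,\Lambda}\omega+S_{k,\Lambda}d\omega .$$
\end{lemma}

\begin{proof}
Write $i=i_k$. On $\R^i$ with the measure $e^{\Lambda|y|^2}dy$, the Laplacian on $j$-forms is unitarily equivalent to a harmonic oscillator with lowest eigenvalue $2\Lambda(i-j)$, \cite{Witten}. So $s=d^*\triangle^{-1}$ has norm at most $(2\Lambda)^{-1/2}$ in degrees below $i$, and $ds+sd=I$ in degrees below $i-1$.

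Extend a form on the ball by zero and write it as $\sum_I\omega_I\wedge dz_I$, where $\omega_I$ involves only the $dy_j$. Let $S_{k,\Lambda}\omega$ be the restriction to the ball of $\sum_I(s\omega_I)\wedge dz_I$, with $z$ treated as a parameter. By (\ref{normal}), on the ball $e^{-\Lambda f}\gamma$ is comparable to the product of $e^{\Lambda|y|^2}dy$ with a measure in $z$. Likewise $g$ is comparable to the product of the Euclidean metric in $y$ with the metric of $G$ in $z$. The constants do not depend on $\Lambda$, and the bound follows.

The operator anticommutes with differentiation in $z$. So the identity holds on each slice of dimension at least $i$ for smooth compactly supported forms, and by mollification for the restriction of $\omega$.
\end{proof}

\para{C.} Choose $1\le\Lambda_1<\Lambda_2<\cdots$ so large that:
\begin{itemize}
\item[(a)] $(\Theta^*)^3\le\Lambda_k$ on $B(o_k,4\delta_k)$;
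\item[(b)] for $\Lambda\ge\Lambda_k$ and $q\le k$, the function $-\Lambda Xf-\beta_q(X)$ is at least $-1$ on $B_k$, and at least $\sqrt\Lambda$ on $B_k\setminus B(o_k,\delta_k)$;
\item[(c)] $C_k\Lambda_k^{-1/2}(1+\sup|d\chi_k|_g)\le1/k$, with $C_k$ as in Lemma \ref{osc}.
\end{itemize}
Condition (b) can be met by (\ref{cut}), since $c\Lambda\xi^4-C\xi^2\ge-C^2/(4c\Lambda)$. Let $h$ be continuous and non-decreasing, with $h=\Lambda_k$ on $[k-\frac14,k+\frac14]$. Define
\begin{equation}\label{weight}
W=\max\big(h\circ f,(\Theta^*)^3\big),\qquad V=Wf,\qquad\mu=e^{-V}\gamma .
\end{equation}
We keep this $V$ until \S7B, where it is made smooth. Note that $W\ge u\ge f$, that $W$ does not increase along trajectories of $Y$, and that $W=\Lambda_k$ on $B(o_k,4\delta_k)$.

\begin{lemma}\label{unif}
$W$ is continuous. For each integer $N\geq 1$ there is $\eta>0$ such that the $\eta$-neighbourhood of $\{W\le N\}$ lies in $U$ and $W$ is bounded on it.
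\end{lemma}

\begin{proof}
Any $x$ has $\Psi_Tx\in B(o_k,\delta_k)$ for some $T$ and $k$, and the same is then true of all nearby $x'$. By (a), $\Theta^*(\Psi_Tx')^3\le\Lambda_k\le h(f(x'))$. Hence $W(x')=\max\big(h(f(x')),\sup_{t\le T}\Theta(\Psi_tx')^3\big)$, which is continuous.

Suppose $W(x)\le N$. Then $f(x)\le N$, and $\varrho\ge1/N$ along the trajectory of $x$. By Proposition \ref{field}(i) the trajectory is in some $B(o_k,\delta_k)$, $k\le N$, at a time $t\le T$, where $T$ depends only on $N$. The balls of radius $1/(2N)$ about its points lie in $U$. On each of them $\Theta\le2N$, and so $Y$ is $2N$-Lipschitz. Take
$$\eta=e^{-2NT}\min\big(1/(2N),\delta_1,\dots,\delta_N\big).$$
If $\|x'-x\|<\eta$, Gronwall's inequality keeps the trajectory of $x'$ in these balls up to time $t$, and gives $\Psi_tx'\in B(o_k,2\delta_k)$. Therefore $W(x')\le\max(h(2N),8N^3)$.
\end{proof}

\para{D.} The rest of the proof rests on the following two estimates.

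\begin{proposition}\label{est}
Fix $q\ge0$.
\begin{itemize}
\item[(i)] There is $C$ such that, for $q$-forms $\phi$ and $0<t\le1$,
\begin{equation}\label{shrink}
\|\Phi_t^*\phi\|_\mu^2\le C\int_U\big(1_\B+e^{-t\sqrt W}\big)|\phi|_g^2\,d\mu,\qquad\|K_t\phi\|_\mu^2\le Ct\|\phi\|_\mu^2 .
\end{equation}
For any cut-off which agrees with $\xi$ on all but finitely many $B_k$, the corresponding operators $\Phi_t^*$ and $K_t$ are bounded on $q$-forms in $L^2(\mu)$, for all $t\ge0$.
\item[(ii)] If $i_j>q+1$, there are operators $L$ and $R$, of norms at most $1/j$ and $2/j$ in $L^2(\mu)$, with
\begin{equation}\label{param}
\textstyle\sum_{k\ge j}\chi_k^2\,\phi=dL\phi+Ld\phi+R\phi,\qquad\phi\in\D^q .
\end{equation}
The forms in their ranges vanish on $\{f<j-\frac12\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Both $W$ and $f$ are positive and non-increasing along the flow. So
$$V(\Phi_tx)-V(x)\le W(x)\big(f(\Phi_tx)-f(x)\big)\le\int_0^t(W\,Xf)(\Phi_sx)\,ds ,$$
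and (\ref{lyap}) holds with $\sigma=-W\,Xf-\beta_q(X)$. Outside $\bigcup B_k$,
$$\sigma\ge W/\Theta-(q+1)\Theta\ge W^{2/3}-(q+1)W^{1/3}.$$
On $B_k$ we have $W\ge\Lambda_k$. Use (b) there if $k\ge q$, and (\ref{cut}) for the finitely many other $k$. We obtain $C'$ with
$$\sigma\ge-C'\ \hbox{ on }U,\qquad\sigma\ge\sqrt W-C'\ \hbox{ outside }\textstyle\bigcup B(o_k,\delta_k).$$
By Proposition \ref{field}(ii), a trajectory starting in $B(o_k,\delta_k)$ stays in $B(o_k,3\delta_k)$ up to time $1$. So if $x\in\Phi_t(U)\setminus\B$ then $\sigma(\Phi_{-s}x)\ge\sqrt{W(x)}-C'$ for $0\le s\le t$. Lemma \ref{flow} now gives (\ref{shrink}). If $\xi$ is changed on finitely many balls, (\ref{cut}) shows that $\sigma$ remains bounded below.

(ii) Write $S_k=S_{k,\Lambda_k}$. On $B(o_k,4\delta_k)$ we have $\mu=e^{-\Lambda_kf}\gamma$. Applying Lemma \ref{osc} to $\chi_k\phi$ gives (\ref{param}) with
$$L\phi=\sum_{k\ge j}\chi_kS_k(\chi_k\phi),\qquad R\phi=\sum_{k\ge j}\big(\chi_kS_k(d\chi_k\wedge\phi)-d\chi_k\wedge S_k(\chi_k\phi)\big).$$
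The balls are disjoint, so the bounds follow from (c).
\end{proof}

\section{Identification of the $L^2$ cohomology}

\para{A.} First we solve $d\psi=\phi$ above the critical points of small index. Write $U_j=\{f<j-\frac12\}$.

\begin{lemma}\label{high}
Let $q\ge1$. For all large $j$, every closed $\phi\in\D^q$ which vanishes on $U_j$ is equal to $d\psi$ for some $\psi\in\D^{q-1}$ which vanishes on $U_j$.
\end{lemma}

\begin{proof}
By (\ref{param}),
$$\phi':=\phi-dL\phi=\Big(1-\sum_{k\ge j}\chi_k^2\Big)\phi+R\phi .$$
The first term on the right vanishes on $\B$, and also wherever $W<j-\frac12$. So (\ref{shrink}) gives
$$\|\Phi_1^*\phi'\|_\mu\le\sqrt{2C}\,\Big(e^{-\sqrt{j-1}/2}+\frac2j\Big)\|\phi\|_\mu\le\tfrac12\|\phi\|_\mu$$
once $j$ is large, independently of $\phi$. Since $\phi'$ is closed,
$$\phi=d\big(L\phi-K_1\phi'\big)+\Phi_1^*\phi' .$$
The set $U_j$ is forward invariant, so both $L\phi-K_1\phi'$ and the closed form $\Phi_1^*\phi'$ vanish on it. The norm of the former is at most a constant times $\|\phi\|_\mu$. Repeat the argument with $\Phi_1^*\phi'$ in place of $\phi$, and so on. The resulting series converges geometrically, and its sum is the required $\psi$ because $d$ is closed.
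\end{proof}

\para{B.} Next we pass the remaining critical points, one at a time.

\begin{lemma}\label{low}
If $\psi\in\Dl^q(U)$ and $\|d\psi\|_\mu<\infty$, then $\psi\in\D^q+d\Dl^{q-1}(U)$.
\end{lemma}

\begin{proof}
We may change $\psi$ by elements of $\D^q+d\Dl^{q-1}$, since this preserves the hypothesis. In particular we may replace $\psi$ by $\Phi_t^*\psi$, for any of the cut-offs in Proposition \ref{est}(i). Indeed $\Phi_t^*\psi-\psi=dK_t\psi+K_td\psi$, and $K_td\psi\in\D^q$ because it and its derivative $\Phi_t^*d\psi-d\psi$ are in $L^2(\mu)$.

Put $l_k=k-r_k^2/32$. We show by induction that $\psi$ can be made to vanish on $\{f<l_k\}$. For $k=1$ this set is empty. Suppose it has been done for $k$.

The core of the slab $T_k$ is compact. So for small $\eta$ the form $\psi$ is in $L^2(\gamma)$ on $T_k(2\eta)$. We may also assume that the last sum in (\ref{normal}) is less than $r_k^2/32$ there. Since $|y|\ge\|y\|$, it follows that $f<l_k$, and $\psi=0$, where $r_k/4\le\|y\|\le r_k/2$ and $\|z\|<2\eta$. Take a Lipschitz function $\chi$ supported in $T_k(2\eta)$ and equal to $1$ where $\|y\|\le r_k/4$, $\|z\|\le\eta$. Then $\chi\psi\in\D^q$. After subtracting it, $\psi$ vanishes on
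$$O=\{f<l_k\}\cup T_k(\eta).$$
This open set contains $o_1,\dots,o_k$. It is forward invariant, because the exit face of the slab lies in $\{f<l_k\}$.

The closed set $\{f\le l_{k+1}\}\setminus O$ contains no critical point. Change $\xi$ on $B_1,\dots,B_{k+1}$ to a cut-off which equals $1$ on that set. By Proposition \ref{field}(i), the new flow carries $\{f<l_{k+1}\}$ into $O$ in some finite time $T$. Then $\Phi_T^*\psi$ vanishes on $\{f<l_{k+1}\}$, and the induction is complete.

Now take $j$ so large that Lemma \ref{high} applies in degree $q+1$ and that $\HH^q(U;\R)\to\HH^q(U_j;\R)$ is injective. Arrange that $\psi=0$ on $U_j$. Then $d\psi=d\psi'$ for some $\psi'\in\D^q$ vanishing on $U_j$. The form $\psi-\psi'$ is closed and vanishes on $U_j$, so its class is zero. By Lemma \ref{derham} it lies in $d\Dl^{q-1}(U)$, which is read as $0$ when $q=0$.
\end{proof}

\begin{theorem}\label{coh}
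For every $q$ the de Rham map $\{\phi\in\D^q:d\phi=0\}/d\D^{q-1}\to\HH^q(U;\R)$ is an isomorphism.
\end{theorem}

\begin{proof}
For surjectivity apply Lemma \ref{low} to a closed element of $\Dl^q$. For injectivity apply it to a primitive in $\Dl^{q-1}$ of an element of $\D^q$.
\end{proof}

\section{The spectrum and the Hodge decomposition}

\para{A.} The following takes the place of Rellich's lemma.

\begin{proposition}\label{compact}
If $G=\ell^2$, the inclusion of $\D^q\cap{\rm Dom}(d^*)$, with its graph norm, into $L^2(\mu)$ is compact.
\end{proposition}

\begin{proof}
Let $\phi_n$ tend weakly to $0$ in this space, with graph norms at most $1$. We must show that $\|\phi_n\|_\mu\to0$.

Fix $N$. By Lemma \ref{unif} there is a bounded Lipschitz function $\chi$ on $E$, equal to $1$ on $\{W\le N\}$, whose support lies in $U$ and has $W$ bounded on it. Then $V$, $A$ and $A^{-1}$ are bounded there too. So $\phi\mapsto\chi\phi$ is a bounded map of $\D^q$ into the domain of Lemma \ref{gauss}, and
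$$\chi^2\phi=d\big(\chi S(\chi\phi)\big)+R'\phi,\qquad R'\phi=\chi Sd(\chi\phi)+\chi\Pi(\chi\phi)-d\chi\wedge S(\chi\phi).$$
Both $\chi S\chi$ and $R'$ are compact from $\D^q$ to $L^2(\mu)$. Consequently
\begin{equation}\label{loc0}
\int_{\{W\le N\}}|\phi_n|_g^2\,d\mu\le\langle d^*\phi_n,\chi S(\chi\phi_n)\rangle_\mu+\langle\phi_n,R'\phi_n\rangle_\mu\longrightarrow0 .
\end{equation}

Pairing (\ref{param}) with $\phi_n$ gives $\sum_{k\ge j}\|\chi_k\phi_n\|_\mu^2\le4/j$ for large $j$. The finitely many balls $B(o_k,3\delta_k)$ with $k<j$ are covered by (\ref{loc0}). Hence $\int_\B|\phi_n|_g^2\,d\mu\to0$. By (\ref{shrink}) and (\ref{loc0}), $\limsup\|\Phi_t^*\phi_n\|_\mu^2\le Ce^{-t\sqrt N}$ for every $N$. Thus $\Phi_t^*\phi_n\to0$ for each $0<t\le1$. Finally
$$\|\phi_n\|_\mu^2=\langle\Phi_t^*\phi_n,\phi_n\rangle_\mu-\langle K_t\phi_n,d^*\phi_n\rangle_\mu-\langle K_td\phi_n,\phi_n\rangle_\mu ,$$
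so $\limsup\|\phi_n\|_\mu^2\le{\rm const.}\sqrt t$. Let $t\to0$.
\end{proof}

\para{B. Proof of Theorem \ref{main}.} The groups $\HH^q(U;\R)$ are finite dimensional. By Theorem \ref{coh}, the range of the closed operator $d$ has finite codimension in the space of closed forms. It is therefore closed, and so is the range of $d^*$. This gives the orthogonal decomposition, and shows that each class has exactly one harmonic representative. It also shows that $d$ and $d^*$ are bounded below on the orthogonal complements of their kernels, which is the spectral gap. With Proposition \ref{compact} we have (a), (b) and (c) for the weight (\ref{weight}).

These conclusions survive the addition of a bounded continuous function to $V$. Indeed the spaces $\D^q$, their topologies and the de Rham map do not change, so Theorem \ref{coh} still holds, and with it (a) and (b). Given these, (c) in all degrees is equivalent to compactness of all the maps $d^{-1}:\Image d\to L^2/\ker d$. That too is unaffected by passing to equivalent norms.

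Use a partition of unity to find a smooth $V_1$ with $|V_1-V|\le1$. Choose $a>0$ with $\gamma\{V_1>a\}<\epsilon$. Choose a smooth $\zeta\ge0$ with $\zeta(s)=0$ for $s\le a$ and $\zeta(s)=s$ for $s\ge a+1$. Then $\zeta\circ V_1$ differs from $V$ by a bounded function, and has all the required properties.\qed

\para{C. Proof of Theorem \ref{A}.} Identify $\M$ with an open subset of $E=\ell^2$, by \cite{EE}. Then $g$ is an $\ell^2$-metric. Apply Theorem \ref{main} with $G=\ell^2$ and, say, $\lambda_n=2^{-n}$, and normalise the measure.\qed

\para{D. Proof of Theorem \ref{B}.} We use the L\'evy--Ciesielski expansion of Brownian motion. Let $h_n$ be the indefinite integrals of the $\R^m$-valued Haar functions, in their usual order. They form an orthonormal basis of the Cameron--Martin space. Those of dyadic level $j$ have $n\le C2^j$, supremum norm at most $C2^{-j/2}$, and supports of bounded overlap. Hence $x\mapsto\sum n^{1/3}x_nh_n$ is a continuous injection of $E=\ell^6$ into $C_0\R^m$, with dense image.

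Take $\lambda_n=n^{-2/3}$, so that (\ref{sum}) holds with $\alpha=2$. The injection carries $\gamma$ to $\mathbf P$, and $H$ isometrically onto the Cameron--Martin space. By a theorem of Palais \cite{Palais}, a continuous linear map of Banach spaces with dense image gives a homotopy equivalence between any open set and its inverse image. So $U\cap E\simeq U$. Apply Theorem \ref{main} to $U\cap E$, with $G=H$ and $A=I$.\qed

\section{Examples}

\para{A. Manifolds of maps.} Let $\Sigma$ be a compact connected manifold, $s>\frac12\dim\Sigma$, and $M$ a closed simply connected manifold. The Hilbert manifold of Sobolev maps $H^s(\Sigma,M)$ is homotopy equivalent to the space of continuous maps. Its components are nilpotent spaces with finitely generated homotopy groups \cite[Ch.~II]{HMR}, and so are of finite type \cite[\S4.5]{MP}. The same holds for based maps. Theorem \ref{A} applies to each component, with any of its Sobolev metrics of order $s$. This includes free, based and iterated loop spaces. For instance, on the based loops of finite energy in $S^n$, $n\ge2$, the harmonic $q$-forms have dimension one if $n-1$ divides $q$, and vanish otherwise. This is so for every metric on $S^n$.

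\para{B. Gauge orbit spaces.} Take a principal bundle over a closed connected $\Sigma$, with compact connected group $\mathsf G$. Connections of sufficiently high Sobolev class, modulo based gauge transformations, form a Hilbert manifold. It has the homotopy type of a component of the based maps from $\Sigma$ to $B\mathsf G$, cf.\ \cite[\S2]{AB}. It is of finite type for the same reason as in A, and Theorem \ref{A} represents all its real cohomology by harmonic forms.

\para{C. Brownian loops in a domain.} Omitting the $m$ linear functions from the basis in \S7D gives Theorem \ref{B} for the Brownian bridge. Let $\Omega\ni0$ be a tubular neighbourhood of a closed simply connected submanifold $M\subset\R^m$. The loops which stay in $\Omega$ form an open set, homotopy equivalent to the based loop space of $M$. On each component we obtain a Hodge theorem for $H$-forms in all degrees.

\para{D. The hypotheses.} The conclusion of Theorem \ref{A} forces all Betti numbers to be finite. For simply connected $\M$ its hypothesis is just the integral form of this condition: that each homology group be finitely generated.

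The density in Theorem \ref{main} cannot be dropped. Let $U=\{x:(x_1,x_2)\in\Omega\}$, where $\Omega$ is a bounded simply connected plane domain with no Poincar\'e inequality, such as the classical ``rooms and passages'' domain. Then $U$ is contractible, but functions of $(x_1,x_2)$ show that for $V=0$ and $A=I$ there is no spectral gap in degree zero.

\appendix
\section{Appendix. Extension of germs of diffeomorphisms}

This standard fact was used in \S3B.

\begin{lemma}\label{germ}
Let $O$ be a ball in $\ell^2$ with centre $w$. If $w'$ is close enough to $w$, then every germ of a diffeomorphism taking $w$ to $w'$ is the germ of a diffeomorphism of $\ell^2$ equal to the identity outside $O$.
\end{lemma}

\begin{proof}
Take $w=0$, and a smooth Lipschitz function $\rho$, supported in $O$ and equal to $1$ near $0$. A smooth map which differs from the identity by a strict contraction is a diffeomorphism. For small $w'$ this applies to $v\mapsto v+\rho(v)w'$, and so we may assume $w'=0$.

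The group $GL(\ell^2)$ is connected \cite{Kuiper}. So the germ is a finite composite of germs $F$ fixing $0$, with $DF(0)$ as near to $I$ as we please. For such $F$ and small $\delta$, the map $v\mapsto v+\rho(v/\delta)(F(v)-v)$ differs from the identity by a strict contraction, and agrees with $F$ near $0$.
\end{proof}

\end{document}
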